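\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\title{Exponential decay of intersection volume in distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Liu and Tran proved that two balls in a finite metric space have small intersection under three hypotheses: exponential growth, dispersion, and a subgaussian tail bound. We show that in every distance-regular graph of valency at least three, dispersion alone suffices, and we obtain the optimal exponent up to an absolute constant. No hypothesis is needed if the radius is at most $1-\eps$ times the mean distance and the distance between the centers is at least $\eps$ times the radius. In general metric spaces the tail bound cannot be removed.

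As applications of the method, we
\begin{itemize}
\item bound the intersection volume in Hamming spaces, Johnson spaces and symmetric groups with the optimal exponential base, for all distances between the centers; and
\item improve the Gilbert--Varshamov bound by a factor linear in the minimum distance in every distance-regular graph of valency at least three, in the above range of radii.
\end{itemize}
\end{abstract}

\section{Introduction}

In many high-dimensional spaces, two balls of equal radius become almost disjoint long before their centers are two radii apart. Jiang and Vardy~\cite{JV} and Vu and Wu~\cite{VW} proved this in Hamming space by estimating explicit sums, and used it to improve the Gilbert--Varshamov bound. Kim, Liu and Tran~\cite{KLT} replaced these computations by a general criterion, which we now recall.

Let $(X,\dd)$ be a finite metric space with integer distances. Write $B(u,r)$ and $S(u,r)$ for the ball and the shell of radius $r$ about $u$, and put $\ell_{u,v}(x)=\dd(x,v)-\dd(x,u)$. Fix $r$ and $k$, and suppose that the following hold whenever $\dd(u,v)=k$.
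\begin{itemize}
\item[(A1)] \emph{Growth at rate $c$:} $|B(u,r-t)|\le 2e^{-ct}|B(u,r)|$ for $0\le t<r$.
\item[(A2)] \emph{Dispersion with constant $\alpha$:} for $0\le i\le\alpha k$, the mean of $\ell_{u,v}$ on $S(u,r-i)$ is at least $2\alpha k$.
\item[(A3)] \emph{Concentration:} on each of these shells, $\ell_{u,v}$ deviates from its mean by at least $t$ with probability at most $2e^{-t^2/K}$, for all $t\ge0$.
\end{itemize}
The main theorem of~\cite{KLT} then gives
\begin{equation}\label{eq:KLT}
\frac{|B(u,r)\cap B(v,r)|}{|B(u,r)|}\le 2\exp\big(-\Omega_{c,\alpha}(\min\{k,k^2/K\})\big).
\end{equation}
The exponent is printed there as $k+k^2/K$. The proof gives the minimum, and Proposition~\ref{prop:general} below shows that the sum is not valid in general.

The three conditions have to be checked afresh in each space, and (A3) requires a concentration inequality on its shells. In the Johnson space and the symmetric group, (A3) is verified in~\cite{KLT} with $K=\Theta(r)$, so~\eqref{eq:KLT} gives decay only for $k\gg\sqrt r$. For Hamming space there are further estimates by Dong, Mani and Zhao~\cite{DMZ} for small radii, and by Kougang-Yombi and H\k{a}z{\l}a~\cite{KH} when $r$ and $k$ are linear in the dimension.

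\subsection{Small intersection without growth or concentration}

A finite connected graph of diameter $D$ is \emph{distance-regular} if there are numbers $b_i,c_i$ such that, whenever $\dd(x,y)=i$, the vertex $y$ has exactly $b_i$ neighbors in $S(x,i+1)$ and $c_i$ neighbors in $S(x,i-1)$. Its valency is $b_0$. Examples include the Hamming, Johnson and Grassmann spaces and matrices with the rank metric; see~\cite{BCN}. In such a graph, the quantities
\[
\Phi(r,k)=\frac{|B(u,r)\cap B(v,r)|}{|B(u,r)|}
\qquad\text{and}\qquad
\mu(r,k)=\E_{x\sim S(u,r)}\,\ell_{u,v}(x)
\]
depend only on $r$ and $k=\dd(u,v)$. Our main result removes (A1) and (A3), and uses (A2) only on the outermost shell.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ such that, in every distance-regular graph of valency at least three and for all $0\le r\le D$ and $1\le k\le D$ with $\mu(r,k)\ge0$,
\[
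\Phi(r,k)\le 2\exp\big(-\kappa\,\mu(r,k)^2/k\big).
\]
In particular, {\rm(A2)} alone implies $\Phi(r,k)\le 2e^{-4\kappa\alpha^2k}$.
\end{theorem}

The discrete cube shows that this is best possible apart from the value of $\kappa$; see Section~\ref{sec:app}. Cycles must be excluded: on a long cycle with $k=3r/2$ we have $\mu=k/3$ and $\Phi>1/4$.

The remaining hypothesis can be removed too. Let $\bar d$ be the mean distance between two independent uniform vertices. It equals $(1-1/q)n$ in $[q]^n$ and $w(n-w)/n$ in $\binom{[n]}{w}$, which are the two thresholds appearing in~\cite{KLT}.

\begin{theorem}\label{thm:free}
For every $\eps\in(0,1)$ there is $\kappa>0$ such that the following holds in every distance-regular graph of valency at least three. Let $r\le(1-\eps)\bar d$ and $1\le k\le D$.
\begin{itemize}
\item[\rm(i)] If $k\ge\eps r$, then $\Phi(r,k)\le 2e^{-\kappa k}$.
\item[\rm(ii)] If $k\le r$, then $\Phi(r,k)\le 2\exp(-\kappa\, kb_r/b_k)$.
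\item[\rm(iii)] If $k\le r$ and $b_r\le\kappa b_k$, then $\Phi(r,k)\ge \exp(-\kappa^{-1} kb_r/b_k)$.
\end{itemize}
\end{theorem}

The threshold $\bar d$ cannot be raised, since in the cube a ball of radius $n/2$ contains at least half of all points. For $k\le r$, parts (ii) and (iii) say that either the decay is exponential in $k$, or its exponent has order exactly $kb_r/b_k$. One question is left open: we do not know whether $b_r=\Omega_\eps(b_0)$ always holds in this range when $D$ is large. If it does, then (i) holds for every $k$.

Both theorems rest on an explicit inequality.

\begin{theorem}\label{thm:explicit}
In any distance-regular graph, if $0\le r<m$ and $b_m>c_m$, then for $1\le k\le D$,
\[
\Phi(r,k)\le\Big(1-\frac{(\sqrt{b_m}-\sqrt{c_m})^2}{b_0}\Big)^{k}+4\Big(\frac{c_m}{b_m}\Big)^{(m-r)/2}.
\]
\end{theorem}

Some regularity is necessary for these results, and a transitive group of isometries is not enough.

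\begin{proposition}\label{prop:general}
For all integers $k,M\ge1$ there are a finite abelian group with an invariant integer-valued metric and a radius $r$ such that {\rm(A1)--(A3)} hold with $c=\ln2$, $\alpha=1/4$ and $K=k^2/\ln(M+1)$, while the left side of~\eqref{eq:KLT} is at least $e^{-k^2/K}$. In particular, {\rm(A1)} and {\rm(A2)} allow it to be at least $1/2$ for arbitrarily large $k$.
\end{proposition}

\medskip
\noindent\textbf{Notation.} We write $x\sim A$ for a uniform random element of $A$, and $t_+=\max\{t,0\}$. In a distance-regular graph with vertex set $X$, let $s_i=|S(u,i)|$ and $V_i=|B(u,i)|$. Radii are integers. We often use that a probability which is at most $Ce^{-t}$, with $C\ge2$, is also at most $2e^{-t/\log_2C}$.

\section{Applications}\label{sec:app}

\subsection{The optimal base in the classical spaces}

The Hamming space $[q]^n$ has $b_i=(n-i)(q-1)$ and $c_i=i$. The Johnson space $\binom{[n]}{w}$ has $b_i=(w-i)(n-w-i)$ and $c_i=i^2$. In both, $b_r\ge c_r$ exactly when $r\le\bar d$, and Theorem~\ref{thm:explicit} holds with $m=r$ and no error term. The symmetric group with the Hamming distance is not a distance-regular graph, but it satisfies a bound of the same shape.

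\begin{theorem}\label{thm:classical}
\begin{itemize}
\item[\rm(i)] In every Hamming or Johnson space, for $1\le r\le\bar d$ and all $k$,
\[
\Phi(r,k)\le\rho^k,\qquad\text{where }\ \rho=1-(\sqrt{b_r}-\sqrt{c_r})^2/b_0.
\]
\item[\rm(ii)] If $u,v\in S_n$ are at Hamming distance $k$ and $r\le n-3$, then
\[
\frac{|B(u,r)\cap B(v,r)|}{|B(u,r)|}\le3\Big(1-\frac{(\sqrt{n-r}-\sqrt e)^2}{n}\Big)^k .
\]
\end{itemize}
\end{theorem}

For Johnson spaces and symmetric groups, this replaces the exponent $k^2/r$ obtained from~\eqref{eq:KLT} by one linear in $k$. We check in Section~\ref{sec:classical} that both bases are asymptotically optimal. For Hamming space, $\rho$ is the classical Bhattacharyya parameter of the $q$-ary symmetric channel, and its appearance there is not new. In the cube with $r=(1-\alpha)n/2$ we have $\mu(r,k)=\alpha k$ and $\rho=\sqrt{1-\alpha^2}$, which shows the sharpness of Theorem~\ref{thm:main}.

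\subsection{The sphere-covering bound}

An \emph{$r$-code} is a subset of $X$ whose pairwise distances exceed $r$. A greedy choice produces one of size at least $|X|/V_r$.

\begin{theorem}\label{thm:GV}
For every $\eps\in(0,1)$ there is $\kappa>0$ with the following property. In every distance-regular graph of valency at least three, and for $1\le r\le(1-\eps)\bar d$, there is an $r$-code of size at least $\kappa r|X|/V_r$. Moreover, the number of $r$-codes is at least $\exp(\kappa r^2|X|/V_r)$.
\end{theorem}

This contains the linear-factor improvements for $q$-ary codes~\cite{JV,VW} and constant-weight codes~\cite{KLT}, with a constant that does not depend on the space.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:explicit}. Section~\ref{sec:free} proves Theorem~\ref{thm:free}, and Section~\ref{sec:GV} deduces Theorem~\ref{thm:GV}. Theorem~\ref{thm:classical} is proved in Section~\ref{sec:classical}, and Proposition~\ref{prop:general} in Section~\ref{sec:general}.

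\section{Proof of Theorem~\ref{thm:main} and estimates for spherical means}\label{sec:main}

We use the following standard facts~\cite[Section~4.1]{BCN}. The sequence $b_i$ is non-increasing, $c_i$ is non-decreasing, $s_ib_i=s_{i+1}c_{i+1}$, and $c_i\le b_j$ if $i+j\le D$. The number $|S(u,i)\cap S(v,j)|$ depends only on $i$, $j$ and $\dd(u,v)$. The distance matrices commute. Put
\[
g_i=\frac{s_i}{V_i},\qquad t_i=\frac1{g_ib_i}\quad(i<D),\qquad T_k=\sum_{i<k}t_i .
\]
The ratios $s_{h-1}/s_h=c_h/b_{h-1}$ are non-decreasing, and $1/g_i=\sum_{h\le i}s_h/s_i$. Hence $g_i$ is non-increasing and $t_i$ is non-decreasing. Comparison with a geometric series gives
\begin{equation}\label{eq:g}
b_i-c_i\le g_ib_i .
\end{equation}
Conversely, for an integer $w\ge1$ with $m+w\le D$,
\begin{equation}\label{eq:gconv}
g_{m+w}\ge 3/w\quad\Longrightarrow\quad b_m\ge(1+1/w)c_m .
\end{equation}
Indeed, otherwise $s_{h+1}/s_h<1+1/w$ for all $h\ge m$, and then $1/g_{m+w}\ge (w+1)/e>w/3$.

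The proof of Theorem~\ref{thm:main} uses three lemmas. The first converts growth into small intersection, and contains Theorem~\ref{thm:explicit}.

\begin{lemma}\label{lem:decay}
Let $0\le r<m$ and $b_m>c_m$. Put $z=\sqrt{c_m/b_m}$ and $\lambda=b_m(1-z)^2$, and let $\dd(u,v)=k$.
\begin{itemize}
\item[\rm(a)] $\Phi(r,k)\le\min\{e^{-\lambda T_k},(1-\lambda/b_0)^k\}+4z^{m-r}$.
\item[\rm(b)] If $k\ge m$, then $|B(u,i)\cap B(v,r)|\le4z^{m-r}V_i$ for all $i\le m$.
\end{itemize}
\end{lemma}

The other two show that dispersion forces both a large value of $T_k$ and growth beyond radius $r$.

\begin{lemma}\label{lem:time}
If $j$ is an integer with $r\le j<r+\mu(r,k)$, then $T_k\ge(r+\mu(r,k)-j)\,t_j$.
\end{lemma}

For $0<\theta\le1$, let $i(\theta)$ be the least $i$ with $g_i\le\theta/40$, or $D$ if there is none. Thus $g_j>\theta/40$ for all $j<i(\theta)$.

\begin{lemma}\label{lem:slow}
There is an absolute constant $A\ge1$ such that, if $b_0\ge3$, $D\ge6$ and $0<\theta\le1$, then for all $r$ and $k$,
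\[
\mu(r,k)\le2\,(i(\theta)-r)_++A(\theta k+1/\theta)
\qquad\text{and}\qquad
\bar d\le i(\theta)+A(\theta D+1/\theta).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mu=\mu(r,k)$. By decreasing $\kappa$, we may assume that $\mu^2/k$ exceeds a large absolute constant. As $\mu\le k\le D$, so do $\mu$ and $D$. Take $\theta=\mu/(4Ak)$. Then $A(\theta k+1/\theta)\le\mu/2$, so Lemma~\ref{lem:slow} gives $i(\theta)\ge r+\mu/4$.

Let $n=\lfloor\mu/10\rfloor$, $m=r+n$ and $g=g_{r+2n}$. Then $g\ge\theta/40$. The integer $w=\lceil3/g\rceil$ satisfies
\[
w\le4/g\le640Ak/\mu\le n .
\]
Hence $g_{m+w}\ge g\ge3/w$, and~\eqref{eq:gconv} gives $b_m\ge(1+g/4)c_m$. In the notation of Lemma~\ref{lem:decay}, it follows that $z\le1-g/10$ and $\lambda\ge b_mg^2/100$. Lemma~\ref{lem:time} with $j=r+2n$ gives $T_k\ge4\mu/(5gb_m)$. Therefore
\[
\Phi(r,k)\le e^{-g\mu/125}+4e^{-gn/10}\le5e^{-g\mu/200}.
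\]
Since $g\mu\ge\mu^2/(160Ak)$, the theorem follows.
\end{proof}

\subsection{A comparison principle}

For $f\colon\{0,\dots,D\}\to\mathbb R$ define
\[
P_kf(i)=\E f(\dd(x,y)),\qquad Lf(i)=b_i\big(f(i+1)-f(i)\big)+c_i\big(f(i-1)-f(i)\big),
\]
where $x\sim S(u,i)$ and $y\sim S(u,k)$ are independent, and $c_0=b_D=0$. By distance-regularity, the expectation is unchanged if either $x$ or $y$ is fixed. Clearly $P_kf(i)=P_if(k)$. The operators $P_k$ are the normalized distance matrices acting on radial functions, so they commute with $L=b_0(P_1-I)$. Consequently, for fixed $i$, the function $M(k)=P_kf(i)$ satisfies
\begin{equation}\label{eq:darboux}
LM(k)=P_kLf(i).
\end{equation}
This is a discrete form of Darboux's equation for spherical means. We also need Green's identity, which telescopes because $s_hb_h=s_{h+1}c_{h+1}$: for $j<D$,
\begin{equation}\label{eq:green}
\sum_{h\le j}s_h\big(\phi\, LM-M\,L\phi\big)(h)=s_jb_j\big(\phi(j)M(j+1)-\phi(j+1)M(j)\big).
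\end{equation}
Taking $\phi=1$ and using~\eqref{eq:darboux}, we get
\begin{equation}\label{eq:step}
P_{j+1}f-P_jf=t_j\sum_{h\le j}\frac{s_h}{V_j}\,P_hLf .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Regard $T$ as a function on $\{0,\dots,D\}$. We have $LT(i)=(V_i-V_{i-1})/s_i=1$ for $i<D$, where $V_{-1}=0$, and $LT(D)\le0$. So~\eqref{eq:step} gives $P_kT(r)\le T_r+T_k$. As $T$ is convex, $T_h\ge T_j+(h-j)t_j$ for every $h$. Averaging gives $P_kT(r)\ge T_j+(r+\mu(r,k)-j)t_j$. Finally, $T_j\ge T_r$.
\end{proof}

The second part of the next lemma is a Sturm-type comparison.

\begin{lemma}\label{lem:compare}
\begin{itemize}
\item[\rm(a)] If $f\ge0$ and $Lf\le\lambda f$ with $\lambda\ge0$, then $P_kf\le e^{\lambda T_k}f$.
\item[\rm(b)] Let $c_m/b_m<z<1$ and $\lambda=(1-z)(b_m-c_m/z)$. For each $k\le m$ there is a number $\phi(k)$ with
\[
z^k\le\phi(k)\le\min\{e^{-\lambda T_k},(1-\lambda/b_0)^k\}
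\]
such that every real function $f$ with $Lf\le-\lambda f$ satisfies $P_kf\le\phi(k)f$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By induction and~\eqref{eq:step}, $P_{j+1}f\le(1+\lambda t_j)e^{\lambda T_j}f\le e^{\lambda T_{j+1}}f$.

(b) Define $\phi$ on $\{0,\dots,m\}$ by $\phi(0)=1$ and $L\phi(j)=-\lambda\phi(j)$ for $j<m$. That is,
\[
b_j\big(\phi(j)-\phi(j+1)\big)=\lambda\phi(j)+c_j\big(\phi(j-1)-\phi(j)\big).
\]
We claim that $0<z\phi(j)\le\phi(j+1)\le\phi(j)$. By induction, the right side above lies between $0$ and
$(\lambda+c_m(1/z-1))\phi(j)=b_m(1-z)\phi(j)$. The claim follows as $b_j\ge b_m$.

Since $\phi$ is non-increasing, \eqref{eq:green} for the pair $1,\phi$ gives $\phi(j+1)\le(1-\lambda t_j)\phi(j)$. Together with $t_j\ge1/b_0$, this proves the bounds on $\phi(k)$. Finally, $M(k)=P_kf(i)$ satisfies $LM\le-\lambda M$ by~\eqref{eq:darboux}. So~\eqref{eq:green} shows that $M/\phi$ is non-increasing on $\{0,\dots,m\}$, and $M(k)\le\phi(k)f(i)$.
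\end{proof}

To pass from spherical means to intersections we use the Schur test.

\begin{lemma}\label{lem:schur}
Let $u,v$ be points of a finite metric space with integer distances such that $N_{ij}=|S(u,i)\cap S(v,j)|$ is symmetric in $i$ and $j$. Let $f\ge0$ be positive on $\{0,\dots,r\}$. If $\E_{x\sim S(u,i)}f(\dd(x,v))\le\eta f(i)$ for every non-empty shell with $i\le r$, then $|B(u,r)\cap B(v,r)|\le\eta|B(u,r)|$.
\end{lemma}

\begin{proof}
As $f(j)/f(i)+f(i)/f(j)\ge2$, we have
$\sum_{i,j\le r}N_{ij}\le\sum_{i,j\le r}N_{ij}f(j)/f(i)\le\eta|B(u,r)|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
We may assume that $y:=z^{-(m-r)}\ge4$, as otherwise both bounds are trivial. Let
\[
F(n)=z^{-n}-1-n(1-z).
\]
Then $F(-1)=F(0)=0$, and $F(n)-F(n-1)=(1-z)(z^{-n}-1)\ge0$ for $n\ge0$. Put $f(i)=F(m-i)$ for $i\le m$, and $f(i)=0$ for $i>m$. For $i\le m$ and $n=m-i$, the inequalities $b_i\ge b_m$ and $c_i\le c_m=z^2b_m$ give
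\[
Lf(i)\le b_m(1-z)\big[-(z^{-n}-1)+z^2(z^{-n-1}-1)\big]=\lambda(1+z-z^{-n})\le-\lambda\big(f(i)-z\big).
\]
For $i>m$ we have $Lf(i)=0\le\lambda z$. Thus Lemma~\ref{lem:compare}(b), whose $\lambda$ agrees with ours, applies to $f-z$. It yields
\begin{equation}\label{eq:mean}
P_kf\le\phi(k)f+z\qquad(k\le m).
\end{equation}
Also $f(r)\ge y-1-\ln y\ge y/4$, and $f$ is non-increasing. For $k\le m$, part (a) now follows from Lemma~\ref{lem:schur} with $\eta=\phi(k)+4/y$.

For $k\ge m$ and $i\le m$, we exchange the roles of $i$ and $k$. By~\eqref{eq:mean},
\[
P_kf(i)=P_if(k)\le\phi(i)f(k)+z=z.
\]
Markov's inequality on each shell gives (b), and (b) with $i=r$ gives the remaining case of (a).
\end{proof}

\subsection{Slow growth prevents dispersion}

We first show that balls grow quickly up to a constant fraction of the diameter. This is the only place where the valency matters. Estimates of this kind underlie the logarithmic diameter bounds of Pyber~\cite{Py} and of Bang, Hiraki and Koolen~\cite{BHK}. We quote two results on distance-regular graphs.
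\begin{itemize}
\item (Koolen~\cite{Ko}) If $c_i>c_{i-1}$, then $c_i\ge c_j+c_{i-j}$ for $0<j<i$.
\item (Bang, Hiraki and Koolen~\cite{BHK}) If $c_j>1$ and $2j\le D$, then $c_{2j}>c_j$.
\end{itemize}
For adjacent $y,y'$, double counting gives $|B(y,r)\setminus B(y',r)|=s_rb_r/b_0$. Summing along a geodesic, in the spirit of the expansion bounds in~\cite{BS,PS}, we obtain
\begin{equation}\label{eq:edge}
1-\Phi(r,k)\le k\,g_rb_r/b_0 .
\end{equation}

\begin{lemma}\label{lem:initial}
If $b_0\ge3$ and $1\le j\le D/6$, then $b_j\ge2c_j$.
\end{lemma}

\begin{proof}
If $c_j>1$, then $c_{4j}>c_{2j}$, so $c_i>c_{i-1}$ for some $2j<i\le4j$. Hence $b_j\ge c_i\ge c_j+c_{i-j}\ge2c_j$.

It remains to exclude $b_j=c_j=1$. In that case $s_j\ge s_{j+1}\ge\cdots$, so $r=3j-1$ satisfies $g_r\le1/(2j)$ and $b_r\le1$. Since $2r+1\le D$ and $\Phi(r,2r+1)=0$, inequality~\eqref{eq:edge} gives $1\le(6j-1)/(6j)$, a contradiction.
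\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Write $i=i(\theta)$. Both assertions are trivial if $i=D$, so assume $g_i\le\theta/40$. Let $J=\lfloor D/6\rfloor$, so that $D\le11J$. By Lemma~\ref{lem:initial} and~\eqref{eq:g}, $g_j\ge1/2$ for $j\le J$. Hence $i>J$, and $T_h\le2h/b_J$ for $h\le J$.

Fix $n\ge i$ and let $f(j)=\cosh(\theta(j-n)_+)$. For $j>n$, \eqref{eq:g} gives
\begin{align*}
Lf(j)&=2b_j(\cosh\theta-1)f(j)+(b_j-c_j)\big(f(j)-f(j-1)\big)\\
&\le b_j(2\theta^2+g_j\theta)f(j)\le3\theta^2b_Jf(j).
\end{align*}
The final bound also holds for $j\le n$. By Lemma~\ref{lem:compare}(a), $P_hf\le e^{6\theta^2h}f$ for $h\le J$. So if $\dd(y,y')=h\le J$ and $w\ge0$ is an integer, Markov's inequality gives
\begin{equation}\label{eq:piece}
|B(y,n)\setminus B(y',n+w)|\le2e^{6\theta^2h-\theta w}V_n .
\end{equation}

Now let $\dd(u,v)=k$. Choose points $u=y_0,y_1,\dots,y_{11}=v$ on a geodesic, with consecutive distances at most $\min\{J,k\}$. Apply~\eqref{eq:piece} to $y_a,y_{a+1}$ with $n=i+aw$, for $0\le a\le10$. Growth is slow beyond radius $i$: for $i\le j<D$ we have $V_{j+1}/V_j=1/(1-g_{j+1})\le e^{\theta/20}$. Hence $V_{i+aw}\le e^{\theta w/2}V_i$, and
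\[
|B(u,i)\setminus B(v,i+11w)|\le22\,e^{6\theta^2k-\theta w/2}\,V_i .
\]
Summing this tail bound over $w$, and using the trivial bound $V_i$ for $w\le12\theta k$, we find an absolute constant $A_0$ such that
\begin{equation}\label{eq:ballmean}
\E_{x\sim B(u,i)}\dd(x,v)\le i+A_0(\theta k+1/\theta).
\end{equation}
Averaging over $v\in X$ proves the bound on $\bar d$.

For the bound on $\mu$, let $E(j)=\E_{x\sim S(u,j)}\dd(x,v)$. The edges between two consecutive shells form a biregular bipartite graph, so $|E(j+1)-E(j)|\le1$. For $1\le j<i$ we have $V_{j-1}/V_j=1-g_j\le1-\theta/40$. Therefore
\[
\E_{x\sim B(u,i)}\big(i-\dd(x,u)\big)=\sum_{j<i}V_j/V_i\le40/\theta .
\]
With~\eqref{eq:ballmean}, this gives $E(i)\le i+A(\theta k+1/\theta)$ for $A=A_0+40$. Finally,
$\mu(r,k)=E(r)-r\le E(i)+|i-r|-r$, as required.
\end{proof}

\section{Small intersection below the mean distance}\label{sec:free}

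Throughout this section $b_0\ge3$ and $\eps\in(0,1)$. We begin by showing that growth is automatic.

\begin{lemma}\label{lem:growth}
There are $\delta\in(0,1)$ and $D_0$, depending only on $\eps$, such that if $D\ge D_0$, then $b_m\ge(1+\delta)c_m$ for all $m\le(1-\eps)\bar d$.
\end{lemma}

\begin{proof}
Averaging the triangle inequality for two points at distance $D$ gives $\bar d\ge D/2$. Take $\theta=\eps/(16A)$ and $w=\lceil120/\theta\rceil$. For large $D$, Lemma~\ref{lem:slow} gives $i(\theta)\ge(1-\eps/4)\bar d>m+w$. Thus $g_{m+w}\ge\theta/40\ge3/w$, and~\eqref{eq:gconv} applies.
\end{proof}

To use Lemma~\ref{lem:decay} we must also rule out a sudden drop in the sequence $b_j$. The next lemma shows that such a drop would produce a large intersection.

\begin{lemma}\label{lem:lower}
If $c_j/b_j<z<1$ and $b_i\le(1-z)(b_j-c_j/z)$, then $\Phi(i,j)\ge z^j$.
\end{lemma}

\begin{proof}
The indicator $f$ of $\{0,\dots,i\}$ satisfies $Lf\ge-b_if$. Lemma~\ref{lem:compare}(b), applied to $-f$ with $m=j$, gives $P_jf\ge z^jf$. Now average over $B(u,i)$.
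\end{proof}

\begin{lemma}\label{lem:doubling}
There are $C$ and $j_0$, depending only on $\eps$, such that $b_j\le Cb_{j'}$ whenever $j_0\le j\le j'\le\min\{3j,(1-\eps)\bar d\}$.
\end{lemma}

\begin{proof}
Take $j_0$ large, so that $D$ is large too. By Lemma~\ref{lem:growth}, there is $\delta=\delta(\eps)\le\eps/20$ with $b_m\ge(1+\delta)c_m$ for all $m\le(1-\eps/2)\bar d$. Set
\[
z=(1+\delta)^{-\delta/4},\qquad
\eta=\min\Big\{\frac{\delta}{24},\ (1-z)\Big(1-\frac1{z(1+\delta)}\Big)\Big\}>0 .
\]
Let $j_0\le j\le(1-\eps)\bar d$, $w=\lceil\delta j\rceil$ and $i=j+w$. It suffices to prove $b_i\ge\eta b_j$, since $O_\eps(1)$ iterations of this inequality give the lemma.

Suppose that $b_i<\eta b_j$. Note that $3w\le j$ and $m:=j+3w\le(1-\eps/2)\bar d$. Choose $u,y,v$ with $\dd(u,y)=j$, $\dd(y,v)=3w$ and $\dd(u,v)=m$. By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:one}
|B(u,i)\cap B(y,i)|\ge z^jV_i\ge(1+\delta)^{-w/4}V_i .
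\end{equation}
The function $f(h)=e^{(h-i)_+}$ satisfies $Lf\le2b_if$. By~\eqref{eq:g}, $T_{3w}\le3w/(b_j-c_j)\le6w/(\delta b_j)$. So $2b_iT_{3w}\le w/2$, and Lemma~\ref{lem:compare}(a) with Markov's inequality gives
\begin{equation}\label{eq:two}
|B(y,i)\setminus B(v,i+w)|\le e^{-w/2}V_i\le(1+\delta)^{-w/2}V_i .
\end{equation}
Finally, as $m=i+2w$, Lemma~\ref{lem:decay}(b) gives
\begin{equation}\label{eq:three}
|B(u,i)\cap B(v,i+w)|\le4(1+\delta)^{-w/2}V_i .
\end{equation}
The set in~\eqref{eq:one} lies in the union of the sets in~\eqref{eq:two} and~\eqref{eq:three}. Hence $(1+\delta)^{w/4}\le5$, which is false when $j_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
All implicit constants depend only on $\eps$. For (i) and (ii) we may assume, by decreasing $\kappa$, that $k$ is large, and hence that $D$ is large. Put $m=r+\lceil\eps k/8\rceil$. As $k\le2\bar d$, we have $m\le(1-\eps/2)\bar d$. We apply Lemmas~\ref{lem:growth} and~\ref{lem:doubling} with $\eps/2$. In the notation of Lemma~\ref{lem:decay}, the former gives $\lambda=\Omega(b_m)$ and $z^{m-r}=e^{-\Omega(k)}$.

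If $k\ge m$, then Lemma~\ref{lem:decay}(b) gives $\Phi(r,k)\le4e^{-\Omega(k)}$ and we are done. Otherwise Lemma~\ref{lem:doubling} gives $T_k\ge k/(2b_{\lfloor k/2\rfloor})=\Omega(k/b_k)$. By Lemma~\ref{lem:decay}(a),
\[
\Phi(r,k)\le e^{-\Omega(kb_m/b_k)}+4e^{-\Omega(k)} .
\]
In case (i) we have $m\le2k/\eps$, so $O(1)$ applications of Lemma~\ref{lem:doubling} give $b_m=\Omega(b_k)$. In case (ii) we have $m\le2r$, so $b_m=\Omega(b_r)$. This proves (i) and (ii).

For (iii), put $\beta=b_r/b_k\le\kappa$, and take $\delta$ and $D_0$ from Lemma~\ref{lem:growth}. If $D<D_0$, then $k\beta\le1/2$ for small $\kappa$, and~\eqref{eq:edge} gives $\Phi(r,k)\ge1-k\beta\ge e^{-2k\beta}$. If $D\ge D_0$, let $z=1-4\beta/\delta$. For small $\kappa$ we have $z\ge1/2$ and $b_k-c_k/z\ge\delta b_k/4$. Lemma~\ref{lem:lower} then gives $\Phi(r,k)\ge z^k\ge e^{-8k\beta/\delta}$.
\end{proof}

\section{Improvement on the Gilbert--Varshamov bound}\label{sec:GV}

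We use the following consequence of~\cite[Theorem~2.4]{KLT}, which rests on the graph-theoretic approach of Jiang and Vardy~\cite{JV}. Let $X$ be a finite metric space in which balls of equal radius have equal volume, and let $K$ exceed a suitable absolute constant. Suppose that $|B(u,r/2)|\le e^{-K}V_r$, and that $|B(u,r)\cap B(v,r)|\le e^{-K}V_r$ whenever $r/2<\dd(u,v)\le r$. Then there is an $r$-code of size $\Omega(K|X|/V_r)$, and there are $\exp(\Omega(K^2|X|/V_r))$ $r$-codes.

\begin{proof}[Proof of Theorem~\ref{thm:GV}]
If $r$ is bounded in terms of $\eps$, take a greedy code and all its subsets. Otherwise, \eqref{eq:g} and Lemma~\ref{lem:growth} give $V_{j-1}/V_j\le c_j/b_j\le1/(1+\delta)$ for $1\le j\le r$. Together with Theorem~\ref{thm:free}(i), applied with $\min\{\eps,1/2\}$, this verifies both hypotheses above with $K=\Omega_\eps(r)$.
\end{proof}

\section{Hamming, Johnson and permutation spaces}\label{sec:classical}

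\begin{proof}[Proof of Theorem~\ref{thm:classical}]
We apply Lemma~\ref{lem:schur} with $f(i)=z^i$. Its symmetry hypothesis holds in $S_n$ because the isometry $x\mapsto ux^{-1}v$ exchanges $u$ and $v$. So it suffices to bound $\E z^{\ell_{u,v}(x)}$ for $x\sim S(u,i)$ and $i\le r$. We use Maclaurin's inequality: the mean product of a uniform $k$-subset of a list of positive numbers is at most the $k$th power of their average.

(i) Let $z=\sqrt{c_r/b_r}\le1$. We may fix $x$ and choose $v\sim S(u,k)$ instead. In Hamming space, $v$ is obtained by changing a uniform $k$-set of coordinates of $u$ independently, and each changed coordinate contributes one factor to $z^{\ell_{u,v}(x)}$. In Johnson space, $v=(u\setminus R)\cup R'$ for independent uniform $k$-sets $R\subseteq u$ and $R'\subseteq[n]\setminus u$, and $\ell_{u,v}(x)=|x\cap R|-|x\cap R'|$. In both cases Maclaurin's inequality bounds $\E z^{\ell_{u,v}(x)}$ by the $k$th power of its value for $k=1$. That value is
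\[
1-\frac{b_i(1-z)-c_i(1/z-1)}{b_0}\le1-\frac{b_r(1-z)-c_r(1/z-1)}{b_0}=\rho .
\]

(ii) Let $z=\sqrt{e/(n-r)}<1$. We may assume that $u$ is the identity. Let $U$ and $I$ be the sets of points moved by $v$ and $x$ respectively. Then $\ell_{u,v}(x)=|U\setminus I|-N$, where $N$ counts the $j\in U\cap I$ with $x(j)=v(j)$.

Let $i\ge2$. Given $I$, the permutation $x$ is a uniform derangement of $I$, and there are at least $i!/3$ of these. So it agrees with $v$ on a given $h$-subset of $I$ with probability at most $3(i-h)!/i!\le3(e/i)^h$. Expanding $z^{-N}=(1+(1/z-1))^N$, we get
\[
\E[z^{-N}\mid I]\le3y^{|U\cap I|},\qquad y=1+e(1/z-1)/i .
\]
The law of $|U\cap I|$ is unchanged if $I$ is fixed and $U$ is a uniform $k$-set. Maclaurin's inequality therefore gives
\[
\E z^{\ell_{u,v}(x)}\le3\Big(\frac{(n-i)z+i+e(1/z-1)}{n}\Big)^k\le3\Big(1-\frac{(n-r)(1-z)^2}{n}\Big)^k .
\]
This also holds for $i=0$, when the left side is $z^k$, and the shell with $i=1$ is empty. The right side is the claimed bound.
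\end{proof}

\begin{remark}
To see that the bases are optimal, fix $k$ and let $n\to\infty$. In (i), fix $q$ or the limit of $w/n$, and suppose that $b_r/b_0\to\beta$ and $c_r/b_0\to\gamma$ with $\beta>\gamma>0$. On $S(u,r)$, the variable $\ell_{u,v}$ converges in law to a sum $Z_k$ of $k$ independent steps, equal to $1$, $-1$, $0$ with probabilities $\beta$, $\gamma$, $1-\beta-\gamma$. By~\eqref{eq:g} and Cram\'er's theorem,
\[
\liminf_{n\to\infty}\Phi(r,k)\ge(1-\gamma/\beta)\,\mathbb P(Z_k\le0)=\big(1-(\sqrt\beta-\sqrt\gamma)^2\big)^{k+o(k)}\qquad(k\to\infty).
\]
In (ii), if $r/n\to p\in(0,1)$, the base tends to $p$. Almost all of the ball lies on its outer shell. On that shell the event $U\subseteq I$ has probability tending to $p^k$, and it implies $x\in B(v,r)$.
\end{remark}

\section{General metric spaces}\label{sec:general}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $X=\mathbb Z_2^N$ with $N$ large, fix $a\ne0$ in $X$, and put $r=3k-1$. We define $\dd(x,y)=\|x-y\|$, where $\|0\|=0$, $\|a\|=k$, and the other cosets $\{x,x+a\}$ receive their two values as follows. For each $j$ with $2k\le j\le r$, give $M2^j$ cosets the values $(j,j+k)$, and give $2^{j-1}$ cosets the values $(j,j)$. Give all remaining cosets the values $(4k,4k)$. The triangle inequality holds because all values outside $\{0,a\}$ lie in $[2k,4k]$, and adding $a$ changes the value by at most $k$.

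We have $|B(0,j)|\le(M+1)2^{j+1}$ for $j\le r$, and $|B(0,r)|\ge(M+1)2^r$. This gives (A1) with $c=\ln2$.

Up to translation, the only pair at distance $k$ is $(0,a)$. On each shell of radius $j\in[2k,r]$, the function $\ell_{0,a}$ equals $0$ with probability $\pi=1/(M+1)$, and equals $k$ otherwise. Its mean is at least $k/2$, which gives (A2) with $\alpha=1/4$. Its deviation from the mean is at most $k$, and exceeds $k\pi$ with probability at most $\pi=e^{-k^2/K}$. As $\pi^2\ln(1/\pi)\le\ln2$, this gives (A3).

Finally, $B(a,r)$ contains $0$, $a$ and a proportion $\pi$ of each of these shells. So it contains at least a proportion $\pi$ of $B(0,r)$.
\end{proof}

\end{document}
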